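\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\leqfg}{\leq_{\mathrm{f.g.}}}
\newcommand{\leqfi}{\leq_{\mathrm{f.i.}}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\AFL}{\mathrm{AFL}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainlemma*}{Main Lemma}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{example}{Example}
\numberwithin{example}{section}
\newtheorem{remark}{Remark}

\begin{document}

\title{On linguistic subsets of finite index subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a finite index subgroup of a finitely generated group $G$, and let $\cc$ be a full semi-$\AFL$. Carvalho \& Nyberg-Brodda proved that a subset of $H$ is a $\cc^\forall$-subset resp.\ a $\cc^\exists$-subset of $H$ if and only if it is one of $G$. We give a short, self-contained proof of both statements, by inserting one fixed word representing the identity after every letter. The proof uses no automata, regular languages, Schreier generators, or normal subgroups, and it only requires $\cc$ to be closed under non-erasing homomorphisms and inverse homomorphisms. We then recover the applications of the theorem to epi-$\cc$ groups, to coset decompositions, and to flat groups.
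\end{abstract}

\maketitle

\noindent A subset of a finitely generated group can be measured by the languages that describe it. The first subset to be treated in this way was $\{1\}$: the words representing it form a regular language exactly when the group is finite, by Anisimov \cite{Anisimov1971}, and a context-free language exactly when the group is virtually free, by Muller \& Schupp \cite{Muller1983}. For general subsets there are two natural notions, both studied by Herbst \cite{Herbst1991}. Let $\cc$ be a class of languages, and let $\pi \colon A^\ast \to G$ be a homomorphism onto a group, with $A$ finite. For $X \subseteq G$, one writes $X \in \cc^\forall(G)$ if $\pi^{-1}(X) \in \cc$, and $X \in \cc^\exists(G)$ if $X = \pi(L)$ for some $L \in \cc$. The symbol $\bullet$ stands for either quantifier, and $\cc^\bullet(G \mid H)$ denotes the set of members of $\cc^\bullet(G)$ contained in a subgroup $H$. Our subject is the following theorem.

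\begin{theorem*}[Carvalho \& Nyberg-Brodda {\cite[Theorem~2.9]{CNB2025}}]
If $\cc$ is a full semi-$\AFL$ and $H$ has finite index in the finitely generated group $G$, then
\[
\cc^\forall(G \mid H) = \cc^\forall(H) \qquad \text{and} \qquad \cc^\exists(G \mid H) = \cc^\exists(H).
\]
\end{theorem*}

This is the main general theorem of \cite{CNB2025}. It underlies the answer given there to a question of Al Kohli, Bleak \& Elliott, the description of $\cc^\bullet(G)$ in terms of $\cc^\bullet(H)$, and the closure of flat groups under finite extensions. (The results of \cite{CNB2025} characterizing flatness for recursive and recursively enumerable languages are independent of it, and we do not revisit them.)

Two approaches to the theorem are known to us. The proof in \cite{CNB2025}, like that of the context-free case by Carvalho \cite{Carvalho2023}, passes to a normal subgroup of finite index, splits the subset along its cosets, and quotes the normal case from Herbst \cite{Herbst1991}. The more direct approach carries out Reidemeister--Schreier rewriting with a finite automaton on the cosets. It was used for the word problem by Gilman \cite{Gilman1996} and by Holt, Rees, R\"over \& Thomas \cite{HRRT2005}. On the existential side it appears in an argument of Bodart \cite[\S4.3]{Kohli2025}, which, as noted in \cite{CNB2025}, gives the second equality for every trio.

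In this article, we show that there is no need to keep track of cosets while reading a word. Take a closed path $z$ in the Cayley graph which meets every left coset of $H$. Wherever it is started, this path passes through $H$. Inserting $z$ after each letter of a word thus leaves its value unchanged, and forces it to visit $H$ at bounded intervals. Both equalities follow by cutting at these visits.

The method has a precedent in formal language theory. Latteux \& Leguy \cite{Latteux1983} factor certain rational transductions into homomorphisms and inverse homomorphisms, and we recall from that literature the device of padding each letter so that the position of a cut records the state of an automaton. Cutting a path at its returns to a subgroup is, of course, classical. What we add is that a single word representing $1 \in G$ can serve as the padding. Then no automaton has to be built, and the padding never has to be removed. We have not found this argument in the literature.

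The article has four sections. In \S\ref{Sec:prelim} we fix our conventions. In \S\ref{Sec:main} we prove the theorem, under weaker hypotheses on $\cc$, and compare the proof with the earlier ones. In \S\ref{Sec:closure} we derive the three applications mentioned above, and in \S\ref{Sec:open} we pose a question.

\section{Preliminaries}\label{Sec:prelim}

\noindent This section contains only standard material. We include the proof of the one lemma that we need, so that no argument below depends on the literature.

\subsection{Classes of languages}

Alphabets are finite and non-empty, and languages may be empty. The length of a word $w$ is $|w|$, and $W^\ast$ is the submonoid generated by a set of words $W$. A homomorphism of free monoids is \textit{non-erasing} if it sends no letter to the empty word. A non-empty class of languages is a \textit{trio} if it is closed under non-erasing homomorphisms, inverse homomorphisms, and intersection with regular languages. A \textit{full semi-$\AFL$} is a trio which is also closed under arbitrary homomorphisms and under union. Our standing assumption is weaker than either:
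\begin{quote}
\textit{Throughout, $\cc$ is a class of languages closed under non-erasing homomorphisms and inverse homomorphisms.}
\end{quote}
For example, the context-free languages which are submonoids form such a class, although it is closed neither under union nor under intersection with regular languages.

\subsection{Groups and generators}

A \textit{choice of generators} for a group $G$ is a surjective homomorphism $\pi \colon A^\ast \to G$, where $A$ is an alphabet. We call $\pi(w)$ the \textit{value} of $w$. As $G$ is a group, any word can be extended on the right to a word with any prescribed value. In particular, every element is the value of a non-empty word. We write $H \leqfg G$ resp.\ $H \leqfi G$ if the subgroup $H$ is finitely generated resp.\ of finite index.

\begin{lemma}\label{Lem:easy}
The set $\cc^\bullet(G)$ is independent of the choice of generators for $G$. Moreover, for $H \leqfg G$ we have:
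\begin{enumerate}
\item if $X \in \cc^\exists(H)$, then $X \in \cc^\exists(G)$;
\item if $X \in \cc^\forall(G)$, then $X \cap H \in \cc^\forall(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi \colon A^\ast \to G$ and $\rho \colon B^\ast \to H$ be any choices of generators. Sending each $b \in B$ to a non-empty word over $A$ of the same value defines a non-erasing homomorphism $h$ with $\pi h = \rho$. Then $\rho(L) = \pi(h(L))$ for $L \subseteq B^\ast$, which gives (1), and $\rho^{-1}(X \cap H) = h^{-1}(\pi^{-1}(X))$ for $X \subseteq G$, which gives (2). The case $H = G$ is the independence of the choice of generators.
\end{proof}

\section{$\cc^\bullet$-subsets of finite index subgroups}\label{Sec:main}

\noindent In this section, we prove the theorem. We first establish a statement about words, in which the class $\cc$ plays no part.

\subsection{Inserting a closed path}

\begin{mainlemma*}
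Let $\pi \colon A^\ast \to G$ be a choice of generators, and let $H \leqfi G$. Then there are a non-erasing homomorphism $f \colon A^\ast \to A^\ast$ with $\pi f = \pi$, and a finite non-empty set $W \subseteq \pi^{-1}(H)$ of non-empty words, such that
\[
f(\pi^{-1}(H)) \subseteq W^\ast.
\]
\end{mainlemma*}
\begin{proof}
Starting from any letter, extend it on the right so that its value lies in each left coset of $H$ in turn, and finally so that its value is $1$. This gives a word $z$ with $\pi(z) = 1$ such that every left coset of $H$ contains the value of a prefix of $z$. Put
\[
f(a) = az \quad (a \in A), \qquad W = \{ u \in \pi^{-1}(H) \mid 1 \leq |u| \leq 2|z|+1 \}.
\]
Then $\pi f = \pi$ and $z \in W$. Let $w = a_1 \cdots a_n$, with $a_i \in A$, have value in $H$, and consider
\[
f(w) = a_1 z \, a_2 z \cdots a_n z.
\]
Cut each displayed copy of $z$ once, as follows: if the part of $f(w)$ preceding the copy has value $g$, cut the copy after a prefix with value in $g^{-1}H$. Every prefix of $f(w)$ ending at a cut then has value in $H$, as do the empty prefix and $f(w)$ itself. Hence each of the resulting pieces has value in $H^{-1}H = H$. Each piece has length at most $2|z|+1$, so it is empty or belongs to $W$.
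\end{proof}

\begin{example}
Let $G = \Z$ and $H = 2\Z$, with letters $a$ and $b$ of values $+1$ and $-1$. We may take $z = ab$. The word $f(aa) = aabaab$ is then cut as $aa \cdot ba \cdot ab$.
\end{example}

\subsection{The finite index theorem}

Every full semi-$\AFL$ satisfies our standing assumption, so the following contains \cite[Theorem~2.9]{CNB2025}.

\begin{theorem}\label{Thm:main}
Let $\cc$ be closed under non-erasing homomorphisms and inverse homomorphisms. Let $G$ be a finitely generated group, and let $H \leqfi G$. Then $H$ is finitely generated, and:
\begin{enumerate}[label=(\alph*)]
\item if $X \in \cc^\bullet(H)$, then $X \in \cc^\bullet(G)$;
\item if $X \in \cc^\bullet(G)$, then $X \cap H \in \cc^\bullet(H)$.
\end{enumerate}
In particular, $\cc^\forall(G \mid H) = \cc^\forall(H)$ and $\cc^\exists(G \mid H) = \cc^\exists(H)$.
\end{theorem}
\begin{proof}
Take $\pi$, $f$ and $W$ as in the Main Lemma. Let $B$ be an alphabet with one letter for each word of $W$, let $\beta \colon B^\ast \to A^\ast$ be the non-erasing homomorphism sending each letter to its word, and put $\rho = \pi\beta \colon B^\ast \to H$.

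Say that $w \in A^\ast$ and $v \in B^\ast$ \textit{match} if $f(w) = \beta(v)$. Applying $\pi$ shows that matching words satisfy $\pi(w) = \rho(v)$, and the Main Lemma says that every $w \in \pi^{-1}(H)$ has a match. In particular $\rho$ is surjective, so it is a choice of generators for $H$.

Suppose $X \in \cc^\forall(H)$. A word over $A$ has value in $X$ exactly when it matches a word of $\rho^{-1}(X)$. That is,
\[
\pi^{-1}(X) = f^{-1}\bigl(\beta(\rho^{-1}(X))\bigr),
\]
and so $X \in \cc^\forall(G)$.

Suppose $X = \pi(L)$ with $L \in \cc$. The words over $B$ which match a word of $L$ have as values exactly the elements of $X \cap H$. That is,
\[
X \cap H = \rho\bigl(\beta^{-1}(f(L))\bigr),
\]
and so $X \cap H \in \cc^\exists(H)$.

The remaining two cases are Lemma~\ref{Lem:easy}.
\end{proof}

\subsection{Comparison with earlier proofs}

The shortest earlier argument that we know is the rewriting argument of \cite{Gilman1996, HRRT2005, Kohli2025}. There one fixes a transversal, forms the Schreier graph, and takes its edges as a new alphabet. One homomorphism $p$ sends an edge to its label, and another, $q$, sends it to its Schreier generator. One then shows that the closed paths at the vertex $H$ form a regular language $R$, that $p(R) = \pi^{-1}(H)$, and, by a telescoping product, that $p$ and $q$ give the same value on $R$. A language $L$ is moved from $G$ to $H$ as $q(p^{-1}(L) \cap R)$, and from $H$ to $G$ as $p(q^{-1}(L) \cap R)$.

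In the proof above these become $\beta^{-1}(f(L))$ and $f^{-1}(\beta(L))$. The graph, its language of paths and the Schreier generators are replaced by the word $z$. No telescoping identity is needed, as a match is an equality of words. Two closure operations are used instead of three, and the next remark shows that one would not do.

\begin{remark}
Let $G$ be finite and non-cyclic, and let $X = H = \{1\}$, with any choices of generators $\pi \colon A^\ast \to G$ and $\rho \colon B^\ast \to H$. Then $\rho^{-1}(X) = B^\ast$. Its pre-image under a homomorphism $A^\ast \to B^\ast$ is $A^\ast$, which is not $\pi^{-1}(X)$. Its image under a homomorphism $B^\ast \to A^\ast$ is a finitely generated monoid, and $\pi^{-1}(X)$ is not one. Indeed, take $a \in A$ and a word $u$ with $\pi(u) \notin \langle \pi(a) \rangle$. For each $n$, the word $ua^n$ extends to a word of value $1$. No prefix $ua^i$ has value $1$, so any factorization of this extension into words of value $1$ has a factor of length at least $n$.
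\end{remark}

\section{Closure properties}\label{Sec:closure}

\noindent In this section, we recover the results which \cite{CNB2025} deduces from the finite index theorem. The deductions follow the same lines as there, and are shortened by the fact that Theorem~\ref{Thm:main}(b) does not require $X \subseteq H$.

\subsection{Epi-$\cc$ groups}

Following Al Kohli, Bleak \& Elliott \cite{Kohli2025}, a finitely generated group $G$ is \textit{epi-$\cc$} if $G \setminus \{1\} \in \cc^\exists(G)$. The next result is \cite[Corollary~2.10]{CNB2025} for full semi-$\AFL$s, and follows from Bodart's argument for trios. Here only the standing assumption is needed.

\begin{corollary}
A finite index subgroup of an epi-$\cc$ group is epi-$\cc$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{Thm:main}(b) to $X = G \setminus \{1\}$.
\end{proof}

\subsection{Coset decompositions}

To treat subsets which meet several cosets, we need to translate them. The following is a special case of \cite[Lemma~4.1]{Herbst1991}.

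\begin{lemma}\label{Lem:translate}
Let $\cc$ be a full semi-$\AFL$, and let $G$ be a finitely generated group. If $X \in \cc^\bullet(G)$ and $g \in G$, then $Xg \in \cc^\bullet(G)$.
\end{lemma}
\begin{proof}
Let $\pi \colon A^\ast \to G$ be a choice of generators, let $u \in A^\ast$, and let $\#$ be a new letter. Let $e, h \colon (A \cup \{\#\})^\ast \to A^\ast$ be the homomorphisms which fix each letter of $A$ and send $\#$ to the empty word resp.\ to $u$. If $L \subseteq A^\ast$ lies in $\cc$, then so do
\[
Lu = h(e^{-1}(L) \cap A^\ast \#) \quad \text{and} \quad \{ w \mid wu \in L \} = e(h^{-1}(L) \cap A^\ast \#).
\]
If $\pi(L) = X$ and $\pi(u) = g$, the first language has image $Xg$. If $L = \pi^{-1}(X)$ and $\pi(u) = g^{-1}$, the second is $\pi^{-1}(Xg)$.
\end{proof}

The last assertion of the next theorem is \cite[Theorem~2.11]{CNB2025}. Its regular case is due to Grunschlag \cite{Grunschlag1999} and Silva \cite{Silva2002}, and its context-free case to Carvalho \cite{Carvalho2023}.

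\begin{theorem}\label{Thm:cosets}
Let $\cc$ be a full semi-$\AFL$, let $G$ be a finitely generated group, and let $H \leqfi G$. If $T \subseteq G$ is finite and non-empty, and $X \subseteq HT$, then
\[
X \in \cc^\bullet(G) \iff Xt^{-1} \cap H \in \cc^\bullet(H) \text{ for all } t \in T.
\]
In particular, if $T$ is a right transversal for $H$ in $G$, then $\cc^\bullet(G)$ consists of the sets $\bigcup_{t \in T} X_t t$ with all $X_t \in \cc^\bullet(H)$.
\end{theorem}
\begin{proof}
The forward implication is Lemma~\ref{Lem:translate} followed by Theorem~\ref{Thm:main}(b). For the converse, write $X = \bigcup_{t \in T} (Xt^{-1} \cap H)t$, and use Theorem~\ref{Thm:main}(a), Lemma~\ref{Lem:translate}, and closure under union. Finally, if $T$ is a right transversal, then every $X \subseteq G$ is uniquely of the form $\bigcup_{t \in T} X_t t$ with $X_t \subseteq H$, namely with $X_t = Xt^{-1} \cap H$.
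\end{proof}

\subsection{$\cc^\bullet$-flat groups}

Following \cite{CNB2025}, a finitely generated group $G$ is \textit{$\cc^\bullet$-flat} if $\cc^\bullet(G \mid K) = \cc^\bullet(K)$ for all $K \leqfg G$. The following contains \cite[Proposition~3.3 and Theorem~3.4]{CNB2025}.

\begin{theorem}\label{Thm:flat}
For a full semi-$\AFL$ $\cc$, the property of being $\cc^\bullet$-flat passes to finitely generated subgroups and to finite index overgroups.
\end{theorem}
\begin{proof}
Suppose that $G$ is $\cc^\bullet$-flat, and let $K \leqfg H \leqfg G$. For $X \subseteq K$, the conditions $X \in \cc^\bullet(K)$ and $X \in \cc^\bullet(H)$ are both equivalent to $X \in \cc^\bullet(G)$. Thus $H$ is $\cc^\bullet$-flat.

Now suppose that $H \leqfi G$ is $\cc^\bullet$-flat, and let $X \subseteq K \leqfg G$. The subgroup $H \cap K$ has finite index in $K$, so it is finitely generated. Let $T$ be a right transversal for it in $K$. Then $X \subseteq (H \cap K)T \subseteq HT$. For $t \in T$ we have $Xt^{-1} \subseteq K$, so the set $X_t = Xt^{-1} \cap H$ equals $Xt^{-1} \cap (H \cap K)$. Using Theorem~\ref{Thm:cosets} in $G$, the flatness of $H$, and Theorem~\ref{Thm:cosets} in $K$, we obtain
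\begin{align*}
X \in \cc^\bullet(G) &\iff X_t \in \cc^\bullet(H) \text{ for all } t \in T \\
&\iff X_t \in \cc^\bullet(H \cap K) \text{ for all } t \in T \\
&\iff X \in \cc^\bullet(K). \qedhere
\end{align*}
\end{proof}

\section{An open question}\label{Sec:open}

\noindent Unions and regular languages play no part in Theorem~\ref{Thm:main}, but they return in the proof of Theorem~\ref{Thm:flat}, where a subset is split along cosets and then reassembled. We do not know whether this can be avoided.

\begin{question}
Suppose only that $\cc$ is closed under non-erasing homomorphisms and inverse homomorphisms. Must a finite index overgroup of a $\cc^\bullet$-flat group be $\cc^\bullet$-flat?
\end{question}

\begin{thebibliography}{HRRT05}

\bibitem[ABE25]{Kohli2025}
R.~Al Kohli, C.~Bleak, and L.~Elliott, \emph{On epiC groups over language class C}, preprint (2025), arXiv:2501.10259.

\bibitem[Ani71]{Anisimov1971}
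A.~V. Anisimov, \emph{Group languages}, Kibernetika (Kiev) (1971), no.~4, 18--24.

\bibitem[Car22]{Carvalho2023}
A.~Carvalho, \emph{Algebraic and context-free subsets of subgroups}, arXiv:2210.10001 (2022).

\bibitem[CNB25]{CNB2025}
A.~Carvalho and C.-F. Nyberg-Brodda, \emph{On linguistic subsets of groups and monoids}, preprint (2025), arXiv:2502.14329.

\bibitem[Gil96]{Gilman1996}
R.~H. Gilman, \emph{Formal languages and infinite groups}, Geometric and computational perspectives on infinite groups, DIMACS Ser. Discrete Math. Theoret. Comput. Sci., vol.~25, Amer. Math. Soc., 1996; arXiv:math/9509204.

\bibitem[Gru99]{Grunschlag1999}
Z.~Grunschlag, \emph{Algorithms in geometric group theory}, Ph.D. thesis, University of California, Berkeley, 1999.

\bibitem[Her91]{Herbst1991}
T.~Herbst, \emph{On a subclass of context-free groups}, RAIRO Inform. Th\'eor. Appl. \textbf{25} (1991), 255--272.

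\bibitem[HRRT05]{HRRT2005}
D.~F. Holt, S.~Rees, C.~E. R\"over, and R.~M. Thomas, \emph{Groups with context-free co-word problem}, J. London Math. Soc. (2) \textbf{71} (2005), 643--657.

\bibitem[LL83]{Latteux1983}
M.~Latteux and J.~Leguy, \emph{On the composition of morphisms and inverse morphisms}, Automata, Languages and Programming, Lecture Notes in Comput. Sci., vol.~154, Springer, 1983, pp.~420--432.

\bibitem[MS83]{Muller1983}
D.~E. Muller and P.~E. Schupp, \emph{Groups, the theory of ends, and context-free languages}, J. Comput. System Sci. \textbf{26} (1983), 295--310.

\bibitem[Sil02]{Silva2002}
P.~V. Silva, \emph{Recognizable subsets of a group: finite extensions and the abelian case}, Bull. Eur. Assoc. Theor. Comput. Sci. \textbf{77} (2002), 195--215.

\end{thebibliography}

\end{document}
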